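# Paley–Wiener theorems on complex quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the image under the Fourier transform of several classes of functions on the quantum Lorentz group, and on the quantization $G_q$ of any simply connected complex semisimple group. Compactly supported functions correspond to matrices of Laurent polynomials satisfying two explicit families of rank one relations, and the support is read on the exponents. Every trace on the convolution algebra has a unique expansion in characters. These results hold for every complex $q$ which is not a root of unity. For $0<q<1$ and arbitrary $K_q$-types, we also describe the image of the Schwartz space and of the functions with any prescribed open range of exponential decay.

# 1 Introduction

A Plancherel theorem does not tell us whether a given wave packet has compact support, or how fast it decreases. For the quantum Lorentz group of Podleś and Woronowicz [16], Buffenoir and Roche [4] proved that the Fourier transform is a unitary operator from $L^2$ onto a direct integral over the principal series. They left open the description of the image of other classes of functions, and expected $q$-analogues of the Paley–Wiener theorems to exist. Voigt and Yuncken [20] have since proved the Plancherel theorem for every complex semisimple quantum group $G_q$, and deduced the structure of its reduced $C^*$-algebra.

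In the classical case the Paley–Wiener theorem is due to Zhelobenko [21] for complex groups, and was extended by Delorme [6] and Arthur [1]. Its invariant form for reductive groups is due to Clozel and Delorme [5]. Trombi and Varadarajan [18] related the decay of spherical functions to holomorphy in tubes. In the quantum case, the closest result known to us is the restriction theorem of Balagović [2]. In the language used below, it describes the transforms of compactly supported functions whose $K_q$-type is trivial on one side.

Our purpose is to refine the Plancherel isomorphism of [4, 20] to a whole scale of spaces, in any rank and for all $K_q$-types.

- Theorem 4 describes the transforms of the functions supported in any given convex Weyl invariant set.
- Theorem 6 shows that the expansion in characters, which the Plancherel formula provides for one invariant functional, exists and is unique for every trace.
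- Theorem 7 treats exponential decay and the Schwartz space. It covers every open convex Weyl invariant tube, including those containing points where the principal series is reducible.

Theorems 4 and 6 allow complex $q$ and do not depend on the Plancherel theorem. Theorem 7 uses it.

Several ideas come from earlier work. The discrete symmetries and the induction on lowest $K$-types are those of Zhelobenko and Delorme [21, 6]. The description of the double by the tube algebra is due to Neshveyev and Yamashita [15]. Traces of intertwiners and their dynamical Weyl group symmetry were studied by Etingof, Kirillov and Varchenko [8, 9]. Our main tool is a commuting family built from braidings, in the spirit of the projective functors of Bernstein and Gelfand [3]. Both its eigenvalues and its norms can be computed, so that it controls the algebra and the estimates at the same time.

# 2 The Fourier transform

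## 2.1 Conventions

Let $G$ be a simply connected complex semisimple group. We denote by $P$, $P^+$, $W$, $w_0$, $\rho$, $\alpha_i$ the weight lattice, the dominant weights, the Weyl group, its longest element, the half sum of positive roots and the simple roots. Short roots satisfy $(\alpha,\alpha)=2$.

For $\lambda\in\mathfrak a^*=\mathbb R\otimes P$, let $\lambda^+$ be its dominant conjugate and $C(\lambda)$ the convex hull of $W\lambda$. We write $\lambda'\le\lambda$ if $\lambda-\lambda'$ is a non negative combination of simple roots. For dominant vectors this means $\lambda'\in C(\lambda)$.

The number $q=e^h$ is not a root of unity. We put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $q_i=q_{\alpha_i}$. As in [20], the coproduct of $U=U_q(\mathfrak g)$ is
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
Modules are finite dimensional with weights in $P$. We write $V[\mu]$ for a weight space, $\chi_V$ for the character, and $L_\gamma$ for the simple module of highest weight $\gamma$, with character $\chi_\gamma$. The dual module $V^*$ is defined by means of $S^{-1}$. The space of weight preserving linear maps is $\operatorname{Hom}_T(V,V')$. Four standard facts (A1)–(A4), including the properties of the braidings $c^\pm$, are stated in the Appendix.

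Let $T=\operatorname{Hom}(P,\mathbb C^\times)$, with compact form $T_c$, and let $Z=\mathbb C[T]^W$. For $\lambda\in\mathfrak a^*$, define $q^\lambda\in T$ by $(q^\lambda)^\nu=q^{(\lambda,\nu)}$.

Fix a homomorphism $\operatorname{val}:\mathbb C^\times\to\mathbb R$ with $\operatorname{val}(q)=1$. It exists because $\mathbb R$ is divisible, and for $|q|\ne1$ we take $\log|\cdot|/\log|q|$. Define $\operatorname{Re}t\in\mathfrak a^*$ by $(\operatorname{Re}t,\nu)=\operatorname{val}(t^\nu)$. For $0<q<1$, a *tube* is a set
$$\Omega_\Lambda=\{t\in T:\operatorname{Re}t\in\Lambda\},$$
where $\Lambda\subset\mathfrak a^*$ is non empty, open, convex and $W$-invariant. Regular means Laurent polynomial on $T$, and holomorphic on a tube.

## 2.2 Traces of intertwiners

For two modules we put
$$\mathcal T(V,V')=\bigoplus_{\gamma\in P^+}\operatorname{Hom}_U(V\otimes L_\gamma,L_\gamma\otimes V').$$
The component $x_\gamma$ of $x$ is said to have *level* $\gamma$. Ordinary intertwiners are the elements of level $0$.

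Any intertwiner $x:V\otimes X\to X\otimes V'$ defines an element of $\mathcal T(V,V')$: decompose $X$ into simple modules and keep the diagonal blocks. If $y:V'\otimes X'\to X'\otimes V''$, the product $yx$ is the element defined by $(1_X\otimes y)(x\otimes1_{X'})$.

With dual weight bases $e_c,e^c$ of $X$, the *transform* of $x$ is
$$\hat x(t)v=\sum_c t^{\operatorname{wt}e_c}\,(e^c\otimes1)\,x(v\otimes e_c).\tag{1}$$
It is a Laurent polynomial with values in $\operatorname{Hom}_T(V,V')$, and $\widehat{yx}=\hat y\hat x$.

**Lemma 1: Leading terms**

*(a) The transform is injective. If $C\subset\mathfrak a^*$ is convex and $W$-invariant, the levels of $x$ lie in $C$ if and only if the exponents of $\hat x$ do.*

*(b) The transforms span $\mathbb C(T)\otimes\operatorname{Hom}_T(V,V')$ over $\mathbb C(T)$.*

Proof: Let $x$ have level $\gamma$, and let $e$ be a highest vector of $L_\gamma$, with dual form $e^*$. The exponents of $\hat x$ are weights of $L_\gamma$. The coefficient of $t^\gamma$ is $\sigma(x)=(e^*\otimes1)x(\cdot\otimes e)$.

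Put $y=c^-_{L_\gamma,V'}\,x$. By (A1), $(1\otimes e^*)y(\cdot\otimes e)=q^{-(\gamma,\mu)}\sigma(x)$ on $V[\mu]$. Under the isomorphism
$$\operatorname{Hom}_U(V\otimes L_\gamma,V'\otimes L_\gamma)\simeq\operatorname{Hom}_U(L_\gamma\otimes L_\gamma^*,V^*\otimes V'),$$
the left hand side is the value of $y$ on $e\otimes e^*$. By (A2), $\sigma$ is injective, and it is onto $\operatorname{Hom}_T(V,V')$ when $\gamma$ is far from the walls. For such a $\gamma$, the determinant of the transforms of a basis has a non zero leading coefficient. This gives (b).

If the levels of $x$ lie in $C$, so do the exponents of $\hat x$. Otherwise choose a maximal level $\gamma$ outside $C$. It is maximal among all the levels of $x$, so $t^\gamma$ has the coefficient $\sigma(x_\gamma)\neq0$ in $\hat x$. Taking $C$ empty gives injectivity. □

## 2.3 The convolution algebra and the Plancherel formula

We recall the definitions of [19, 20]. Let $\mathcal O(K_q)$ be the Hopf algebra of matrix coefficients. Its product and antipode are given by $(Y,ab)=(Y_{(2)},a)(Y_{(1)},b)$ and $(Y,Sa)=(S^{-1}Y,a)$ for $Y\in U$. Let $\mathfrak D(K_q)=\bigoplus\operatorname{End}(L_\beta)$.

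The convolution algebra of compactly supported $K_q$-finite functions is the double $\mathfrak D=\mathfrak D(K_q)\bowtie\mathcal O(K_q)$. For $SL(2)$ it is the space $Fun_{cc}$ of [4]. Its part of level $\gamma$ is spanned by the products of $\mathfrak D(K_q)$ with coefficients of $L_\gamma$. These are the functions supported on the block of $AN_q$ labelled by $L_\gamma^*$. The set of levels of a function is thus its support.

The principal series $\pi_{\mu,t}$, for $(\mu,t)\in P\times T$, acts on the space $\bigoplus_\beta L_\beta^\vee\otimes L_\beta[\mu]$ of coefficients $\langle\phi|\cdot|v\rangle$, where $\vee$ denotes the linear dual. The algebra $\mathfrak D(K_q)$ acts on $\phi$ by the contragredient representation, and $a\in\mathcal O(K_q)$ acts by
$$a\cdot\zeta=a_{(2)}(q^{2\rho}t)\;a_{(1)}\,\zeta\,S(a_{(3)}).$$

The following decomposition is that of [15]. We include a proof in order to identify the Fourier transform.

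**Proposition 1:** *There is an isomorphism of algebras, preserving the levels,*
$$\mathfrak D\simeq\bigoplus_{\beta,\beta'}\operatorname{Hom}(L_\beta^\vee,L_{\beta'}^\vee)\otimes\mathcal T(L_\beta,L_{\beta'}),$$
*under which $\pi_{\mu,t}(A\otimes x)=A\otimes\hat x(t)|_{L_\beta[\mu]}$.*

Proof: Multiplication is a bijection $\mathcal O(K_q)\otimes\mathfrak D(K_q)\to\mathfrak D$. Consider the product of a coefficient $\langle e^a|\cdot|e_b\rangle$ of $X=L_\gamma$ with a rank one operator $\phi\mapsto\omega(\phi)\phi_0$ on $L_\beta^\vee$. It sends $\langle\phi|\cdot|v\rangle$ to
$$\omega(\phi)\,\langle e_b\otimes\phi_0\otimes e^a|\cdot|\tilde v\rangle,\qquad \tilde v=\sum_c(q^{2\rho}t)^{\operatorname{wt}e_c}\,e^c\otimes v\otimes e_c,$$
which is a coefficient of $M=X^*\otimes L_\beta\otimes X$. The covectors $e_b\otimes\phi_0\otimes e^a$ identify $X\otimes L_\beta^\vee\otimes X^\vee$ with
$$M^\vee=\bigoplus_{\beta'}L_{\beta'}^\vee\otimes\operatorname{Hom}_U(M,L_{\beta'}).$$
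The form $\operatorname{ev}(\phi\otimes e)=\phi(K_{-2\rho}e)$ on $X^*\otimes X$ is invariant. Hence $x\mapsto(\operatorname{ev}\otimes1)(1\otimes x)$ is a bijection from the level $\gamma$ part of $\mathcal T(L_\beta,L_{\beta'})$ onto $\operatorname{Hom}_U(M,L_{\beta'})$. The image of $x$ sends $\tilde v$ to $\hat x(t)v$. This gives the linear isomorphism and the formula. It is multiplicative by Lemma 1(a). □

It is therefore enough to study (1). Let $\operatorname{tr}_q=\operatorname{tr}(K_{2\rho}\,\cdot)$, let $dt$ be the normalized Haar measure of $T_c$, and put
$$p_\mu(t)=\frac1{|W|}\prod_{\alpha>0}\big(q^{(\mu,\alpha)}+q^{-(\mu,\alpha)}-t^\alpha-t^{-\alpha}\big).$$

**Proposition 2: Plancherel formula**

*For every $z\in\mathcal T(V,V)$,*
$$\operatorname{tr}_q(z_0)=\sum_\mu\int_{T_c}\operatorname{tr}_{V[\mu]}\hat z(t)\;p_\mu(t)\,dt.\tag{2}$$

Proof: At level $0$ this follows from the Weyl denominator formula.

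Let $0<q<1$. The theorem of [4, 20] states that the counit of a function $f$ equals $\sum_\mu\int\operatorname{tr}(\pi_{\mu,t}(f)D^{-2})\,p_\mu\,dt$, where $D$ is the action of $K_{-\rho}$ on the factors $L_\beta^\vee$. The counit vanishes at non zero levels, so (2) follows from Proposition 1.

For other $q$, use lattices over the local ring of $\mathbb C[q^{\pm1/N}]$ at the given value, where $N(P,P)\subset\mathbb Z$. The intertwiners of a given level form a saturated submodule. Its rank equals the dimension of the specialized space of intertwiners, since both are determined by characters. Every intertwiner therefore extends to a rational family. For this family, (2) is an identity between rational functions which holds at infinitely many real points. □

Suppose $0<q<1$, so that modules are Hilbert spaces. Let $r:\mathbb C\to\bar X\otimes X$ and $\bar r:\mathbb C\to X\otimes\bar X$ be the standard duality maps, and put
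$$x^\sharp=(1\otimes1\otimes\bar r^*)(1\otimes x^*\otimes1)(r\otimes1\otimes1).$$
The factors $K_{\pm\rho}$ in $r$ and $\bar r$ cancel in (1), so the transform of $x^\sharp$ is $\hat x(t)^*$ on $T_c$. Applying (2) to $x^\sharp x$, and using the duality relations, we get
$$\|x\|_2^2:=\sum_\gamma\frac{\operatorname{tr}_q(x_\gamma^*x_\gamma)}{\dim_qL_\gamma}=\sum_\mu\int_{T_c}\big\|\hat x(t)|_{V[\mu]}\big\|^2_{HS}\,p_\mu(t)\,dt.\tag{3}$$
By the Plancherel theorem, the norm of $A\otimes x$ in $L^2(G_q)$ is $\|AD^{-1}\|_{HS}\|x\|_2$.

Every simple summand of $V\otimes L_\gamma$ has quantum dimension at least $\dim_qL_\gamma/\dim_qV$. Hence $\|x\|_2^2$ and $\sum\|x_\gamma\|^2$ agree up to a factor $\dim_qV$, where $\|x_\gamma\|$ is the operator norm. In particular
$$\sum_\gamma\|x_\gamma\|^2\le C_V\sup_{T_c}\|\hat x\|^2.\tag{4}$$

# 3 Representation theory

## 3.1 Intertwining operators

Let $v$ be a weight vector with $E_iv=0$ and $K_iv=q_i^nv$, and let $F_i^{(p)}$ denote the divided power. Define an operator $J_i(t)$ on every module by
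$$J_i(t)F_i^{(p)}v=\prod_j\frac{q_i^{\,j}-t^{\alpha_i}}{q_i^{\,j}t^{\alpha_i}-1}\;F_i^{(n-p)}v,\qquad j=|n-2p|+2,\ |n-2p|+4,\dots,n.\tag{5}$$
This is a normalization of the dynamical Weyl group operator [9]. It maps $V[\mu]$ to $V[s_i\mu]$, and $J_i(s_it)J_i(t)=1$.

Let $\Omega$ be $T$ or a tube. We denote by $PW_\Omega(V,V')$ the space of regular maps $\Phi:\Omega\to\operatorname{Hom}_T(V,V')$ which satisfy, for every $i$:

**(W)** $\ J_i(t)\Phi(t)=\Phi(s_it)J_i(t)$, as meromorphic functions;

**(D)** $\ \Phi(t)F_i^k=F_i^k\,\Phi(q^{-k\alpha_i}t)$ on $V[\nu]$, whenever $0<k<(\nu,\alpha_i^\vee)$ and $t^{\alpha_i}=q^{(\nu,\alpha_i)}$.

In (D), the real part of $q^{-k\alpha_i}t$ lies between $\operatorname{Re}t$ and $s_i\operatorname{Re}t$. This point therefore belongs to $\Omega$ when $t$ does.

For the quantum Lorentz group, take $V=V'$ simple. Then $\Phi$ is a family of functions $\Phi_m(z)$, indexed by the weights $m\in\mathbb Z$ of $V$, with $z^2=t^\alpha$. The conditions read
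$$\Phi_{-m}(z^{-1})=\Phi_m(z),\qquad \Phi_m(\pm q^{j/2})=\Phi_j(\pm q^{m/2})\quad(|m|<j).$$

**Proposition 3:** *Every transform $\hat x$ satisfies (W) and (D).*

This is a computation in rank one, which is given in the Appendix.

From now on we fix an orbit $W\mu$. We put $L=L_{\mu^+}$ and choose a non zero vector $v_\nu\in L[\nu]$ for each $\nu\in W\mu$, with dual form $v_\nu^*$. On these vectors the products in (5) are empty.

For $w\in W$, multiply the operators (5) along a reduced expression and rescale by a constant. We obtain rational maps $J_w(t):V[\mu]\to V[w\mu]$ such that
$$J_w(t)\hat x(t)=\hat x(wt)J_w(t),\qquad J_w(t)v_\mu=v_{w\mu}.\tag{6}$$
By Lemma 1(b) these properties characterize $J_w$. Hence $J_{ww'}(t)=J_w(w't)J_{w'}(t)$.

Let $H_{\alpha,j}=\{t^\alpha=q_\alpha^j\}$. The operator $J_w$ has one factor for each root $\alpha>0$ with $w\alpha<0$. This factor is regular outside the $H_{\alpha,-j}$ with $j\ge2$, and its inverse is regular outside the $H_{\alpha,j}$ with $j\ge2$. In particular $J_w$ is regular at $t$ when $\operatorname{Re}t$ is dominant.

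**Lemma 2:** *Let $\operatorname{Re}t_0$ be dominant or antidominant. If $w$ fixes $(\mu,t_0)$, then $J_w$ is regular at $t_0$ and $J_w(t_0)=1$ on $V[\mu]$.*

Proof: The stabilizer of $\operatorname{Re}t_0$ is a standard parabolic subgroup $W_I$. For $y\in W_I$, the operator $J_y$ is regular and invertible at $t_0$.

By (A3) we may assume that $w=s_\alpha$, with $(\mu,\alpha)=0$ and $t_0^\alpha=1$. Write $\alpha=y^{-1}\alpha_i$ with $y\in W_I$. Then $J_w(t_0)=J_y(t_0)^{-1}J_i(yt_0)J_y(t_0)$, and (5) gives $J_i(yt_0)=1$ on $V[y\mu]$. □

## 3.2 A commuting family

Choose $\kappa$ such that $\kappa$ and $\mu+\kappa$ are dominant and regular, and put
$$Y=L_{\mu+\kappa}\otimes L_\kappa^*,\qquad l(t)=q^{\mu+2\kappa}t.$$
Let $\xi\in Y[\mu]$ be the product of a highest vector and a lowest vector. Let $\xi'\in Y[w_0\mu]^\vee$ be the coefficient of the product of a lowest vector and a highest vector.

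The intertwiners
$$(c^+_{L_{\mu+\kappa},X}\otimes1)(1\otimes c^-_{L_\kappa^*,X}):\ Y\otimes X\to X\otimes Y$$
are natural and multiplicative in $X$. They therefore define a homomorphism $g\mapsto\theta_g$ from $Z$ to $\mathcal T(Y,Y)$, in which $\theta_{\chi_X}$ is the element displayed. Note that $\theta_{\chi_\gamma}$ has level $\gamma$.

**Lemma 3:**

*(a) The operators $\hat\theta_g(t)$ are triangular, with diagonal entry $g(q^{\mu_1-\mu_2}t)$ on $L_{\mu+\kappa}[\mu_1]\otimes L_\kappa^*[\mu_2]$. Moreover*
$$\hat\theta_g(t)\xi=g(l(t))\,\xi,\qquad \xi'\,\hat\theta_g(w_0t)=g(l(t))\,\xi'.$$

*(b) Let $\mu_1,\mu_2$ be weights of the two factors of $Y$. Suppose that $\operatorname{Re}t'$ is dominant and that $w(q^{\mu_1-\mu_2}t')=l(t)$. Then $\operatorname{Re}t\le\operatorname{Re}t'$. If equality holds, then $w\mu_1=\mu+\kappa$, $w\mu_2=-\kappa$ and $wt'=t$.*

Proof: By (A1), the non diagonal terms which survive in (1) raise $\mu_1$ and lower $\mu_2$. The diagonal terms add up to $\chi_X(q^{\mu_1-\mu_2}t)$. This gives (a).

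For (b), we have
$$\operatorname{Re}t+\mu+2\kappa=w\operatorname{Re}t'+w\mu_1-w\mu_2 .$$
The three terms on the right satisfy $w\operatorname{Re}t'\le\operatorname{Re}t'$, $w\mu_1\le\mu+\kappa$ and $-w\mu_2\le\kappa$. If $\operatorname{Re}t=\operatorname{Re}t'$, all three are equalities. □

## 3.3 Lowest $K_q$-types

Let $\operatorname{Re}t_0$ be dominant. Let $W_0$ be the stabilizer of $(\mu,t_0)$, and $R$ the completed local ring of $T$ at $t_0$. The operators $J_w$ define an action of $W_0$ on $R\otimes V[\mu]$, whose invariants are the sections satisfying $\sigma(wt)=J_w(t)\sigma(t)$. This action commutes with the transforms. By Lemma 2, averaging over $W_0$ does not change the value of a section at $t_0$.

**Proposition 4: Generation by the lowest type**

*(a) The sections $\hat x(t)v_\mu$, for $x\in\mathcal T(L,V)$, are dense among the invariant sections. In particular their values at $t_0$ span $V[\mu]$.*

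*(b) The forms $v^*_{w_0\mu}\,\hat x(w_0t_0)$, for $x\in\mathcal T(V,L)$, span $V[w_0\mu]^\vee$.*

Proof: Take $\kappa$ so far from the walls that (A2) applies to $V$ and to $L$.

Let $N$ be the direct summand of $R\otimes Y[\mu]$ which lifts the generalized eigenspace of $Z$, at $t_0$, for the character $g\mapsto g(l(t_0))$. By Lemma 3 it has rank $|W_0|$. The eigenvalues of $\hat\theta_g$ on it are the $g(l(wt))$, for $w\in W_0$.

Since $\operatorname{Re}l(t_0)$ is regular, $T\to T/W$ is étale at $l(t_0)$. Thus $g\mapsto g\circ l$ identifies the completion of $Z$ at this point with $R$. It follows that the $|W_0|$ characters above are distinct, and that the action of $Z$ on $N$ extends to an action $f\mapsto\theta_f$ of $R$. By the Chinese remainder theorem, the projection on $N$ followed by $\theta_f$ is a limit of operators $\hat\theta_g$. In particular it commutes with $W_0$.

The form $\eta(t)=\xi'J_{w_0}(t)$ is regular at $t_0$, and $\eta\,\hat\theta_g=(g\circ l)\,\eta$. So it factors through the projection on $N$, and $\eta\,\theta_f=f\eta$. By (A2) there is an intertwiner $s:L\to Y$ with $\xi'(sv_{w_0\mu})=1$. The projection $n$ of $sv_\mu$ on $N$ is invariant, and (6) gives $\eta(n)=1$.

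Consider the forms $\eta(wt)J_w(t)$, for $w\in W_0$. They take the value $1$ on $n$, and they are eigenforms for the $|W_0|$ distinct characters. They are therefore a basis of the dual of $N$ over the fraction field of $R$. An invariant element of $N$ killed by $\eta$ is killed by all of them, and hence vanishes. Consequently every invariant $\sigma\in N$ satisfies
$$\sigma=\theta_{\eta(\sigma)}\,n .$$
It is thus a limit of sections $\hat\theta_g(t)\,s\,v_\mu$.

The constant section $\xi$ belongs to $N$. Let $e$ be its average over $W_0$, so that $e(t_0)=\xi$. By (A2) there are intertwiners $p_k:Y\to V$ such that the $p_k\xi$ form a basis of $V[\mu]$. The $p_ke$ are then an invariant basis of $R\otimes V[\mu]$. Every invariant section is $\sum p_k(f_ke)$ with $f_k\in R^{W_0}$, and each $f_ke$ is an invariant element of $N$. This proves (a).

For (b), apply the same argument to the transposed operators at $(w_0\mu,w_0t_0)$. Lemma 2 applies there, and the diagonal entries in Lemma 3 are the same by Weyl symmetry. The form $\xi'$ replaces $\xi$, and the regular eigenvector $J_{w_0}(t)\xi$ replaces $\eta$. An intertwiner $p:Y\to L$ with $p\xi=v_\mu$ replaces $s$. Intertwiners $s_k:V\to Y$, such that the $\xi's_k$ are a basis of $V[w_0\mu]^\vee$, replace the $p_k$. They exist by (A2). □

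For $y\in\mathcal T(L,L)$, define $\varphi^\mu_y$ by $\hat y(t)v_\mu=\varphi_y^\mu(t)v_\mu$. By (6), $\varphi_y^{w\mu}(wt)=\varphi_y^\mu(t)$. We may therefore replace $(\mu,t)$ by a conjugate with $\operatorname{Re}t$ dominant.

For such a pair and large $\kappa$, Proposition 4(a) gives $x\in\mathcal T(L,Y)$ with $\hat x(t)v_\mu=\xi$, and (A2) gives $p:Y\to L$ with $p\xi=v_\mu$. Then
$$\varphi^\mu_{p\theta_gx}(t)=g(l(t))\qquad\text{for all }g\in Z.\tag{7}$$

**Proposition 5:** *The homomorphism $y\mapsto\varphi^\mu_y$ maps $\mathcal T(L,L)$ onto $\mathbb C[T]^{W_\mu}$, where $W_\mu$ is the stabilizer of $\mu$.*

Proof: The image $B$ is contained in $\mathbb C[T]^{W_\mu}$. It contains the functions $\chi_X(q^\mu t)$, which come from $c^+_{L,X}$. So the morphism $T/W_\mu\to\operatorname{Spec}B$ is finite. By Proposition 4(a) with $V=L$, the algebra $B$ is dense in every completed local ring of $T/W_\mu$. The morphism is thus injective on tangent spaces.

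Suppose that $(\mu,t)$ and $(\mu',t')$ define the same character of $\mathcal T(L,L)$, where $\mu'\in W\mu$ and both real parts are dominant. Let $g\in Z$ vanish at all the points $q^{\mu_1-\mu_2}t'$ with $\mu_1+\mu_2=\mu'$. Then $\hat\theta_g(t')$ is nilpotent on $Y[\mu']$, and (7) applied to a power of $g$ gives $g(l(t))=0$. Hence $l(t)$ is conjugate to one of these points.

Lemma 3(b) gives $\operatorname{Re}t\le\operatorname{Re}t'$, and by symmetry there is equality. The same lemma then gives $w$ with $w\mu'=\mu$ and $wt'=t$. So the morphism is injective on points.

A finite morphism which is injective on points and on tangent spaces is a closed immersion. Hence $B=\mathbb C[T]^{W_\mu}$. □

# 4 Paley–Wiener Theorem

## 4.1 Compact supports

**Theorem 4: Paley–Wiener Theorem**

*Let $q\in\mathbb C^\times$ not be a root of unity. For all modules $V,V'$, the Fourier transform is a bijection*
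$$\mathcal T(V,V')\longrightarrow PW_T(V,V').$$
*For every convex $W$-invariant set $C$, it maps the elements whose levels lie in $C$ onto the elements whose exponents lie in $C$.*

The proof rests on a division lemma. We state it for tubes as well, in view of the next section.

**Lemma 5: Division**

*Let $\Omega$ be $T$ or a tube. Let $\Phi\in PW_\Omega(V,V')$ vanish on $V[\nu]$ for all $|\nu|>|\mu|$. Then there are finitely many $a_k\in\mathcal T(L,V')$ and $b_k\in\mathcal T(V,L)$, and $W_\mu$-invariant regular functions $f_k$ on $\Omega$, such that*
$$\Phi=\sum_kf_k\,\hat a_k\hat b_k\quad\text{on }V[\mu].\tag{8}$$

Proof: We first show that the map
$$\Psi(t)=\Phi(t)J_{w_0}(t)^{-1}:\ V[w_0\mu]\to V'[\mu]$$
is regular on $\Omega$. It is enough to consider a generic point of a divisor $H_{\alpha,j}$, with $\alpha>0$ and $j\ge2$. At such a point, all the factors of $J_{w_0}$ other than the one attached to $\alpha$ are regular and invertible.

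Use (W) to move $\Phi$ across the factors which precede this one. We are reduced to the regularity of $\Phi(t)J_i(t)^{-1}$ along $H_{\alpha_i,j}$, where $\Phi$ acts on $V[\mu']$ for some $\mu'\in W\mu$.

Put $m=(\mu',\alpha_i^\vee)$. By (5), $J_i^{-1}$ has a pole only if $j>|m|$ and $j\equiv m$ modulo $2$. The pole is then simple. Its residue takes values in the $\alpha_i$-strings with $n\geq j$, that is in
$$F_i^k\,V[\nu],\qquad k=\tfrac12(j-m),\quad \nu=\mu'+k\alpha_i .$$
Here $0<k<j=(\nu,\alpha_i^\vee)$ and $|\nu|>|\mu|$. By (D) and the hypothesis, $\Phi(t)F_i^k=0$ on $V[\nu]$ for $t\in H_{\alpha_i,j}$. The pole therefore cancels, and $\Psi$ is regular.

Next we prove (8) near any point $t_0\in\Omega$, without the invariance of the $f_k$. Conjugation by $J_w$ transports such an identity from $(w\mu,wt_0)$ to $(\mu,t_0)$, replacing $f_k(t)$ by $f_k(wt)$. So we may assume that $\operatorname{Re}t_0$ is dominant.

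By Proposition 4, near $t_0$ the space $V'[\mu]$ has a basis of the form $\hat a(t)v_\mu$, and $V[w_0\mu]^\vee$ has a basis of the form $v^*_{w_0\mu}\hat b(w_0t)$. Expand $\Psi$ in these bases and multiply on the right by $J_{w_0}(t)$. Since (6) gives
$$v^*_{w_0\mu}\hat b(w_0t)J_{w_0}(t)=v_\mu^*\hat b(t),$$
we obtain (8) near $t_0$.

The restrictions to $V[\mu]$ of the products $\hat a\hat b$ generate a finitely generated $\mathbb C[T]$-module. We have shown that $\Phi$ is locally a combination of a finite set of generators. It is therefore globally such a combination. On $T$ this is elementary. On a tube it follows from Cartan's Theorem B [12], since a tube is a Stein manifold.

Finally, conjugation by $J_w$ for $w\in W_\mu$ shows that (8) still holds with $f_k(wt)$ in place of $f_k(t)$. We average over $W_\mu$. □

Proof of Theorem 4: By Lemma 1 and Proposition 3, only surjectivity remains. Let $\Phi\ne0$, and choose $\mu$ of maximal norm such that $\Phi$ is non zero on $V[\mu]$. Write it as in (8). By Proposition 5, $f_k=\varphi^\mu_{y_k}$ for some $y_k\in\mathcal T(L,L)$. Put
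$$x=\sum_ka_ky_kb_k.\tag{9}$$
Then $\Phi-\hat x$ vanishes on $V[\mu]$, and by (W) on every $V[w\mu]$. The weights of $L$ outside $W\mu$ have norm less than $|\mu|$. So $\Phi$ is unchanged on all other weights of norm at least $|\mu|$. Repeating this step, we treat each orbit of weights of $V$ at most once, and we end with $0$. □

For $0<q<1$, this sharpens the Plancherel theorem for arbitrary square integrable functions, $K_q$-finite or not.

**Corollary:** *Let $C$ be bounded, convex and $W$-invariant. A function $f\in L^2(G_q)$ has all its levels in $C$ if and only if each block of its Fourier transform between two $K_q$-types is a Laurent polynomial satisfying (W) and (D), with exponents in $C$.*

Proof: The projections on pairs of $K_q$-types preserve the levels and sum to the identity. For each pair, the functions with levels in $C$ form a finite dimensional subspace of $\mathfrak D$. Apply Theorem 4 and the injectivity of the transform on $L^2$. □

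## 4.2 Characters

**Theorem 6: Invariant Paley–Wiener Theorem**

*Let $q$ not be a root of unity. The map $f\mapsto\big((\mu,t)\mapsto\operatorname{tr}\pi_{\mu,t}(f)\big)$ induces an isomorphism*
$$\mathfrak D/[\mathfrak D,\mathfrak D]\ \simeq\ \Big(\bigoplus_{\mu\in P}\mathbb C[T]\Big)^W .$$
*Equivalently, every trace on $\mathfrak D$ is the pairing of the characters with a unique $W$-invariant family of formal Laurent series indexed by $P$.*

Proof: By Proposition 1, the left hand side is the quotient of $\bigoplus_\beta\mathcal T(L_\beta,L_\beta)$ by the commutators $xy-yx$. The character of $y\in\mathcal T(L_\beta,L_\beta)$ is $\operatorname{tr}_{L_\beta[\mu]}\hat y(t)$. It is $W$-invariant by (6). It equals $\varphi^\beta_y$ for $\mu=\beta$, and it vanishes for $|\mu|\ge|\beta|$ with $\mu\notin W\beta$. Surjectivity follows from Proposition 5, by descending induction on $|\mu|$.

Suppose now that $\sum y^\beta$ has zero character, where $y^\beta\in\mathcal T(L_\beta,L_\beta)$. Let $r$ be the largest norm $|\beta|$ which occurs. For $|\beta|=r$ we get $\varphi^\beta_{y^\beta}=0$. So the transform of $y^\beta$ vanishes on all weights of norm at least $r$.

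By (9) and injectivity, $y^\beta$ is a sum of products which factor through modules $L_{\beta'}$ with $|\beta'|<r$. Modulo commutators, each product can be replaced by an element of $\mathcal T(L_{\beta'},L_{\beta'})$. After finitely many steps the sum is reduced to $0$. □

Remark: The quotient in this theorem is also the skein module of the thickened two-torus for the category of $U$-modules. It is therefore isomorphic, as a vector space, to $\mathbb C[P\times P]^W$. For $SL(2)$ this is due to Frohman and Gelca [10]. For $SL(N)$ at generic $q$, see [11].

# 5 Functions with prescribed decay

In this section $0<q<1$. For $\lambda\in\mathfrak a^*$ we put
$$\|x\|_\lambda=\sum_\gamma\chi_\gamma(q^\lambda)\,\|x_\gamma\|,$$
and we denote by $\mathcal T_\lambda(V,V')$ the completion of $\mathcal T(V,V')$ for this norm. Recall that $\|x_\gamma\|$ is comparable to the $L^2$ norm of the component of level $\gamma$. The weight is exponential: for dominant $\lambda$,
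$$q^{(w_0\gamma,\lambda)}\le\chi_\gamma(q^\lambda)\le\dim L_\gamma\;q^{(w_0\gamma,\lambda)}.\tag{10}$$

An intertwiner $x:V\otimes X\to X\otimes V'$ defines an element of norm at most $\chi_X(q^\lambda)\|x\|$. Hence $\|yx\|_\lambda\le\|y\|_\lambda\|x\|_\lambda$. The function $\lambda\mapsto\chi_\gamma(q^\lambda)$ is convex and $W$-invariant, so (1) gives
$$\|\hat x(t)\|\le\|x\|_\lambda\quad\text{on }\ \overline\Omega_\lambda=\{t:\operatorname{Re}t\in C(\lambda)\}.\tag{11}$$

We define two Fréchet spaces:
$$\mathcal T_\Lambda=\bigcap_{\lambda\in\Lambda}\mathcal T_\lambda,\qquad\mathcal T_{\mathcal S}=\Big\{(x_\gamma):\sum_\gamma(1+|\gamma|)^k\|x_\gamma\|<\infty\ \text{ for all }k\Big\}.$$
The second is the Schwartz space. Its analogue for affine Hecke algebras is studied in [7].

**Theorem 7: Decay and holomorphy**

*Let $V,V'$ be any modules.*

*(a) For every non empty open convex $W$-invariant set $\Lambda$, the Fourier transform is an isomorphism of Fréchet spaces*
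$$\mathcal T_\Lambda(V,V')\longrightarrow PW_{\Omega_\Lambda}(V,V').$$

*(b) It is an isomorphism from $\mathcal T_{\mathcal S}(V,V')$ onto the space of smooth maps $T_c\to\operatorname{Hom}_T(V,V')$ satisfying (W).*

We need a holomorphic version of Proposition 5 with no loss in the rate of decay.

**Lemma 8:** *Let $\lambda$ and $\mu$ be dominant. Let $f$ be holomorphic and $W_\mu$-invariant on a tube containing $\overline\Omega_\lambda$. Then there is $y\in\mathcal T_\lambda(L,L)$ with $\varphi_y^\mu=f$ on $\overline\Omega_\lambda$.*

Proof: Let $B_\lambda$ be the algebra of functions $\varphi^\mu_y$ on $\overline\Omega_\lambda$, for $y\in\mathcal T_\lambda(L,L)$, with the quotient norm. By (11) it is a commutative Banach algebra. By Proposition 5 it contains $\mathbb C[T]^{W_\mu}$ as a dense subalgebra. So a character of $B_\lambda$ is given by a point $t\in T$ such that
$$|\varphi_y^\mu(t)|\le\|y\|_\lambda\qquad\text{for all }y\in\mathcal T(L,L).$$

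We claim that $t\in\overline\Omega_\lambda$. For the proof of the claim, replace $(\mu,t)$ by a conjugate with $\operatorname{Re}t$ dominant. Applying (A4) to the two braidings which define $\theta$, we get
$$\|\theta_{\chi_\gamma}\|_\lambda\le C\,\chi_\gamma(q^\lambda)\,q^{(w_0\gamma,\,\mu+2\kappa)} .$$
Together with (7) and (10), this gives
$$|\chi_\gamma(l(t))|\le C'\dim L_\gamma\;q^{(w_0\gamma,\ \lambda+\mu+2\kappa)},$$
with $C'$ independent of $\gamma$.

Take $\gamma=n\gamma_0$, with $\gamma_0\in P^+$ regular. The vector $\operatorname{Re}l(t)=\operatorname{Re}t+\mu+2\kappa$ is regular and dominant, so a single term dominates in the Weyl character formula. For large $n$ we obtain
$$|\chi_\gamma(l(t))|\ge c\,q^{(w_0\gamma,\ \operatorname{Re}t+\mu+2\kappa)},\qquad c>0 .$$
The contributions of $\mu+2\kappa$ cancel. Letting $n\to\infty$ gives $(-w_0\gamma_0,\lambda-\operatorname{Re}t)\ge0$ for every regular $\gamma_0\in P^+$. Hence $\operatorname{Re}t\le\lambda$, which proves the claim.

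By (A3), there are $g_1,\dots,g_\ell\in\mathbb C[T]^{W_\mu}$ which identify $T/W_\mu$ with an open subset of $\mathbb C^\ell$. By the claim, their joint spectrum in $B_\lambda$ lies in the image of $\overline\Omega_\lambda$. The function $f$ descends to a holomorphic function on a neighbourhood of this image. The holomorphic functional calculus in several variables [12, §3.2] gives an element of $B_\lambda$ whose Gelfand transform is $f$. Evaluation at the points of $\overline\Omega_\lambda$ shows that this element is $f$. □

Proof of Theorem 7: By (11), inequality (4) extends by continuity to $\mathcal T_0$. So the transform is injective on $\mathcal T_0$, which contains all the spaces under consideration.

(a) By (11) and Proposition 3, the transform maps $\mathcal T_\Lambda$ continuously into $PW_{\Omega_\Lambda}$.

Let $\Phi\in PW_{\Omega_\Lambda}$ and $\lambda\in\Lambda$. Let $n$ be the number of orbits of weights of $V$. Choose regular dominant $\lambda_1,\dots,\lambda_n\in\Lambda$ such that $C(\lambda_{k+1})$ lies in the interior of $C(\lambda_k)$, and $\lambda\in C(\lambda_n)$.

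We repeat the induction of Theorem 4, with Lemma 8 in place of Proposition 5. At step $k$, formula (9) gives an element of $\mathcal T_{\lambda_k}(V,V')$. After subtracting its transform, we have an element of the space $PW$ of the tube over the interior of $C(\lambda_k)$, and Lemma 5 applies again. After at most $n$ steps we obtain $x\in\mathcal T_\lambda$ with $\hat x=\Phi$ near $T_c$.

By injectivity, $x$ does not depend on $\lambda$. So $x\in\mathcal T_\Lambda$, and $\hat x=\Phi$ on the whole tube by analytic continuation. The inverse is continuous by the open mapping theorem.

(b) The dimension of $L_\gamma$ grows polynomially. So the transform maps $\mathcal T_{\mathcal S}$ continuously to smooth functions, and these satisfy (W).

Let $\Lambda_0$ be defined by $|(\lambda,\alpha^\vee)|<2$ for all roots $\alpha$. On $\Omega_{\Lambda_0}$ condition (D) is empty, and all the $J_w$ are regular and invertible. Conjugation by the $J_w$ defines an action of $W$ on functions, whose invariants are the solutions of (W).

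Let $\Phi=\sum_\nu A_\nu t^\nu$ be smooth and invariant. Then $\Phi=\sum_\nu\Phi_\nu$, where $\Phi_\nu\in PW_{\Omega_{\Lambda_0}}$ is the average of $A_\nu t^\nu$. By (a), $\Phi_\nu$ is the transform of an element $x^\nu$.

Fix a regular $\lambda\in\Lambda_0$. The continuity of the inverse in (a) gives $\|x^\nu\|_\lambda\le Ce^{c|\nu|}\|A_\nu\|$, while (4) gives $\|x^\nu_\gamma\|\le C\|A_\nu\|$. By (10), there is $c'>0$ such that
$$\|x^\nu_\gamma\|\le C\|A_\nu\|\min\big(1,e^{c|\nu|-c'|\gamma|}\big).$$
If $\ell$ is the rank, it follows that
$$\sum_\gamma(1+|\gamma|)^k\|x_\gamma^\nu\|\le C_k(1+|\nu|)^{k+\ell}\|A_\nu\| .$$
The $A_\nu$ decrease rapidly. So $\sum x^\nu$ converges in $\mathcal T_{\mathcal S}$, it depends continuously on $\Phi$, and its transform is $\Phi$. □

# 6 Conclusion

The same two rank one conditions describe the Fourier transform from compact support to Schwartz decay. Condition (W) is always present, and each relation (D) appears when the tube reaches the corresponding divisor.

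Some questions remain outside this work. Theorem 7(a) concerns open tubes. We have not treated closed tubes with smoothness up to the boundary, which would give the exact analogue of the $L^p$ Schwartz spaces of [18] for $p<2$. The constants in Theorem 7 depend on the $K_q$-types, and it would be useful to know how they grow. Finally, our arguments use semisimplicity throughout and do not apply at roots of unity.

# 7 Appendix

## 7.1 Standard facts

For (A1), (A2) and (A4) we refer to [13, 14, 19], and for (A3) to [17].

**(A1)** The $R$-matrix gives natural isomorphisms $c^\pm_{V,X}:V\otimes X\to X\otimes V$, where $c^+$ is $\mathcal R$ followed by the flip and $c^-_{V,X}=(c^+_{X,V})^{-1}$. They satisfy
$$c^\pm_{V,X\otimes X'}=(1\otimes c^\pm_{V,X'})(c^\pm_{V,X}\otimes1).$$
On $V[\mu]\otimes X[\nu]$, the map $c^\pm$ is $q^{\pm(\mu,\nu)}$ times the flip, plus terms which change $\mu$ by $\pm\beta$ and $\nu$ by $\mp\beta$, with $\beta>0$.

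**(A2)** A tensor product of two simple modules is generated by the product of a highest and a lowest vector, in either order. If $a-b$ is fixed and $b$ is far enough from the walls, depending on $V$, then $\dim\operatorname{Hom}_U(L_a\otimes L_b^*,V)=\dim V[a-b]$.

Consequently, with $\xi,\xi'$ as in Section 3.2, the maps
$$\operatorname{Hom}_U(L_a\otimes L_b^*,V)\to V[a-b],\quad p\mapsto p\xi,$$
$$\operatorname{Hom}_U(V,L_a\otimes L_b^*)\to V[w_0(a-b)]^\vee,\quad s\mapsto\xi's,$$
are always injective, and are bijective for such $b$.

**(A3)** Since $G$ is simply connected, the stabilizer of $(\mu,t)$ in $W$ is generated by the reflections $s_\alpha$ with $(\mu,\alpha)=0$ and $t^\alpha=1$. For dominant $\mu$, the $W_\mu$-orbit sums of the fundamental weights identify $T/W_\mu$ with a product $\mathbb C^k\times(\mathbb C^\times)^{\ell-k}$.

**(A4)** For $0<q<1$ one has $\mathcal R^*=\mathcal R_{21}$. The operator $\mathcal R_{21}\mathcal R$ acts on $L_\delta\subset L_\beta\otimes L_\gamma$ by $q^{c(\delta)-c(\beta)-c(\gamma)}$, where $c(\delta)=(\delta,\delta+2\rho)$. Here $\delta=\gamma+\nu$ for a weight $\nu$ of $L_\beta$. For fixed $\beta$, the exponent is therefore $2(\gamma,\nu)$ up to a bounded term. Hence
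$$\|c^\pm_{V,L_\gamma}\|\le C_V\max_{V[\nu]\ne0}q^{\pm(\gamma,\nu)}.$$

## 7.2 Proof of Proposition 3

Fix $i$ and write $\alpha,F,K,J,s$ without the index. Put $u=t^\alpha$. Let $U_i$ be the subalgebra generated by $E_i$, $F_i$ and the Cartan elements. We prove both relations for any $U_i$-linear map $x:V\otimes X\to X\otimes V'$ between $U_i$-modules.

*Relation (D).* Let $A_j(t)$ be the partial trace (1) with the operator $F^jt$ on $X$ in place of $t$, so that $A_0=\hat x$. Take the partial trace of $x\Delta(F)=\Delta(F)x$ against $F^jt$. Since $tF=u^{-1}Ft$, we get
$$A_j(t)F=FA_j(q^{-\alpha}t)+A_{j+1}(t)\,(u^{-1}-K^{-1}).$$
Let $C_{k,j}$ be the Gaussian binomial coefficients in base $q_i^2$. They satisfy
$$C_{k+1,j}=C_{k,j}+q_i^{2(k+1-j)}C_{k,j-1}=q_i^{2j}C_{k,j}+C_{k,j-1}.$$
Using these two rules and $K^{-1}F=q_i^2FK^{-1}$, induction on $k$ gives
$$A_0(t)F^k=\sum_{j=0}^kC_{k,j}\,F^{k-j}A_j(q^{-(k-j)\alpha}t)\prod_{n=0}^{j-1}\big(u^{-1}-q_i^{2n}K^{-1}\big).$$
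On $V[\nu]$, and for $u=q^{(\nu,\alpha)}$, only the term $j=0$ remains. Thus
$$\hat x(t)F^k=F^k\hat x(q^{-k\alpha}t)\quad\text{on }V[\nu],\qquad\text{if }u=q^{(\nu,\alpha)}.\tag{12}$$
This holds for all $\nu$ and all $k\ge0$, and it contains (D).

*Relation (W).* Let $\varpi$ be the $i$-th fundamental weight, and $X_1$ the two dimensional module with weights $\varpi$ and $s\varpi$. Every simple $U_i$-module is a summand of a tensor product of copies of $X_1$ and of a one dimensional module.

An intertwiner for $X\otimes X'$ is the product of an intertwiner for $X$, namely the coevaluation $V\otimes X\to X\otimes(X^*\otimes V\otimes X)$, and an intertwiner for $X'$. Relation (W) is stable under sums and products, and it is clear when $\dim X=1$. We may therefore assume that $X=X_1$, and that $V,V'$ are simple, of dimensions $a+1$ and $b+1$. If $x\neq0$, then $b\in\{a,a\pm2\}$.

If $b=a$, the space of intertwiners has dimension two, or one when $a=0$. It is spanned by the two braidings of $U_i$. Their transforms are the scalars $\chi_{X_1}(q^{\pm\mu}t)$ on $V[\mu]$, and these satisfy (W).

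If $b=a\pm2$, then on each weight space $\hat x(t)$ is $t^{s\varpi}$ times an affine function of $u$.

- For $b=a+2$, apply (12) with $k$ such that $\nu-k\alpha$ is the lowest weight of $V'$. This shows that $\hat x$ vanishes at $u=q_i^{-b}$. So on each weight space it is a constant multiple of $t^{s\varpi}(q_i^bu-1)$.
- For $b=a-2$, apply (12) to the highest weight $\nu$ of $V$. This shows that $\hat x$ vanishes at $u=q_i^a$. So on each weight space it is a constant multiple of $t^{s\varpi}(q_i^a-u)$.

Since $J(st)J(t)=1$, it suffices to prove (W) on $V[\mu]$ with $m=(\mu,\alpha^\vee)\ge0$. Let $Q(u)$ be the product in (5) for $n=\min(a,b)$. In both cases, (5) shows that the two sides of (W) are constant multiples of
$$t^{s\varpi}\,Q(u)\,\big(q_i^{\max(a,b)}-u\big).$$
This function is finite and non zero at $u=q_i^{-m}$. At such a point we have $st=q^{m\alpha}t$, and (5) gives $J(t)=F^{(m)}$ on the weight $\mu$. The two sides of (W) therefore agree there, by (12) with $k=m$ applied at the point $st$. Hence they agree everywhere. □
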